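\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dc}[1]{\lceil #1\rceil}
\newcommand{\uc}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Halin's normal spanning tree conjecture for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halin conjectured, and Pitz proved, that a connected graph has a normal spanning tree if and only if all its minors have countable colouring number. Bowler and Reich raised the problem of finding a notion of minor for which this extends to digraphs.

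We construct a strongly connected digraph without a normal spanning tree all of whose broad minors, and hence all of whose butterfly and strong minors, have countable colouring number. We then prove that Halin's conjecture does hold for digraphs if each vertex may lie in two branch sets and colouring numbers are witnessed in minimal order type. This characterises by excluded minors both the digraphs with normal spanning trees and the subdigraphs of digraphs with normal spanning arborescences. Finally, we show that every digraph whose dichromatic number exceeds an infinite cardinal $\kappa$ contains a subdivision of the complete digraph of order $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Much of the structure theory of infinite graphs rests on normal spanning trees, the infinite version of depth-first search trees. Three theorems describe their reach. Jung~\cite{Jung} proved that a connected graph has a normal spanning tree if and only if its vertex set is a countable union of dispersed sets. Halin~\cite{Halin2000} conjectured, and Pitz~\cite{Pitz} proved, that this is the case if and only if all its minors have countable colouring number. And by a theorem of Halin (see~\cite{Diestel}), a connected graph with no subdivided infinite complete graph has a normal spanning tree, and hence countable chromatic number. This paper is about the directed versions of the last two results.

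B\"urger and Melcher~\cite{BM} extended depth-first search to infinite digraphs by introducing \emph{normal spanning arborescences}, and gave a sufficient condition of Jung's type for their existence. Reich~\cite{Reich} showed that having such an arborescence is not inherited by strongly connected subdigraphs. So excluded minors can at best describe the following class: we call a digraph \emph{normal} if it is a subdigraph of a digraph with a normal spanning arborescence.

Bowler and Reich~\cite{BR,Reich} studied a second generalisation. A rooted tree $T$ on the vertex set of a digraph $D$, not necessarily contained in $D$, is a \emph{normal spanning tree} of $D$ if the up-closure of every vertex $t$ is a strong component of the digraph obtained from $D$ by deleting the vertices strictly below $t$.\footnote{In \cite{BR,Reich} these are called weak normal spanning trees. By \cite[Theorem~1.1]{BR}, one exists if and only if a normal spanning tree in the sense of those papers does.} The two approaches meet: a digraph is normal if and only if each of its strong components has a normal spanning tree (Proposition~\ref{prop:normal}). For strongly connected $D$ this is also equivalent to the metrizability of the space $|D|$ formed by $D$ with its ends and limit edges~\cite{Reich}.

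Bowler and Reich~\cite{BR} proved Jung's theorem for these trees, and characterised their existence by a separation property of well-orders. Halin's conjecture, however, fails if minors are formed by contracting strongly connected sets \cite[Proposition~10.1]{BR}. They therefore raised the problem of weakening the notion of minor so that normal spanning trees are still inherited by minors, while the characterisation by colouring number is restored \cite[Section~10]{BR}.

To state our results, let us define the terms involved. A \emph{model} of a digraph $H$ in a digraph $D$ consists of \emph{branch sets} $B_h\subseteq V(D)$ and distinct vertices $c_h\in B_h$, for $h\in V(H)$, such that $D[B_g\cup B_h]$ contains a $c_g$--$c_h$ path for every edge $gh$ of $H$. If there is a model with disjoint branch sets, then $H$ is a \emph{broad minor} of $D$. Broad minors include butterfly minors and strong minors, and they preserve normality~\cite{Reich}. This makes them the natural candidate for the problem.

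A \emph{flower} with \emph{centre} $v$ is an infinite set of directed cycles that pairwise meet precisely in $v$. A well-order of $V(H)$ is \emph{good} if no vertex is the centre of a flower whose other vertices all precede it. We say that $H$ has \emph{countable colouring number} if it has a good well-order of order type $|V(H)|$. If a graph is viewed as a digraph by orienting each edge both ways, then a well-order is good precisely when every vertex has only finitely many earlier neighbours. Erd\H{o}s and Hajnal~\cite{EH} showed that a graph with such a well-order also has one of minimal order type. So for graphs our definition is the usual one.

Our first result is that Halin's conjecture fails for broad minors. Since the well-orders it provides have minimal order type, the conjecture fails whether or not one requires this.

\begin{customthm}{\ref{thm:counter}}
There is a strongly connected digraph of order $\aleph_1$ that has no normal spanning tree, but all of whose broad minors have countable colouring number.
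\end{customthm}

The example exploits the disjointness of branch sets, and our main theorem shows that the least possible relaxation of disjointness is enough. Call $H$ a \emph{half-integral minor} of $D$ if it has a model in which every vertex of $D$ lies in at most two branch sets. This relaxation is familiar from the minor theory of finite digraphs~\cite{KKK}.

For a regular uncountable cardinal $\kappa$, a \emph{$\kappa$-obstruction} is a digraph on $\kappa$ in which stationarily many $\delta<\kappa$ are the centre of a flower whose other vertices lie below $\delta$. An \emph{obstruction} is a $\kappa$-obstruction for some $\kappa$. These are directed counterparts of the obstructions to countable colouring number found by Bowler, Carmesin, Komj\'ath and Reiher~\cite{BCKR}.

\begin{customthm}{\ref{thm:main}}
For every digraph $D$ the following assertions are equivalent:
\begin{enumerate}
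\item $D$ is normal;
\item every half-integral minor of $D$ has countable colouring number;
\item no half-integral minor of $D$ is an obstruction.
\end{enumerate}
\end{customthm}

\noindent We will see that overlapping branch sets are needed only for obstructions of order $\aleph_1$. For graphs they are not needed at all, and our argument gives a short proof of Pitz's theorem. The condition on the order type is needed too: under the continuum hypothesis, Theorem~\ref{thm:main} is false without it (Proposition~\ref{prop:CH}). All our other results are theorems of ZFC.

Let us turn to colourings. The \emph{dichromatic number} of a digraph is the least number of acyclic vertex sets that cover it. B\"urger and Melcher~\cite{BM} observed that it is countable for digraphs with a normal spanning arborescence. But in contrast to graphs, excluding subdivisions of complete digraphs does not make a digraph normal. (One has to exclude subdivisions of `split' complete digraphs instead; see \cite{BR,Reich}.) Nevertheless, Halin's theorem on subdivisions in graphs of infinite chromatic number~\cite{Halin1967} extends to digraphs:

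\begin{customthm}{\ref{thm:hajos}}
Let $\kappa$ be an infinite cardinal. Every digraph of dichromatic number greater than $\kappa$ contains a subdivision of the complete digraph of order $\kappa$.
\end{customthm}

\noindent The order $\kappa$ is best possible. That large dichromatic number forces subdivisions of finite complete digraphs was proved by Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACHLMT}.

Section~\ref{sec:tools} fixes our notation, and Section~\ref{sec:normal} establishes the basic properties of normal digraphs. Theorems~\ref{thm:counter}, \ref{thm:main} and~\ref{thm:hajos} are proved in Sections~\ref{sec:counter}, \ref{sec:main} and~\ref{sec:hajos}, respectively.

\section{Tools and terminology}\label{sec:tools}

\noindent We follow the notation of~\cite{BM,Diestel}, and $0\in\N$. Digraphs have no loops or parallel edges. Paths and cycles are directed, and cycles may have length two. An $A$--$B$ path meets $A$ only in its first vertex and $B$ only in its last. A vertex set $W$ of $D$ is \emph{strongly connected} if it is non-empty and $D[W]$ is strongly connected. Any two vertices of such a set lie in a finite strongly connected subset. We identify strong components with their vertex sets. A digraph is \emph{complete} if every ordered pair of distinct vertices is an edge.

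For a vertex $v$ of a rooted tree $T$, we denote by $\dc{v}_T$ and $\uc{v}_T$ its down-closure and its up-closure in the tree-order $\le_T$. An \emph{arborescence} is a rooted tree whose edges point away from the root. Let $T$ be a spanning arborescence of $D$. Its \emph{normal assistant} consists of $T$ and all edges $vw$ such that $v$ and $w$ are incomparable and $D$ has an edge from $\uc{v}_T$ to $\uc{w}_T$. If the normal assistant is acyclic, then $T$ is \emph{normal}. We need one fact about these arborescences.

\begin{lemma}[{\cite[Lemma~3.4]{BM}}]\label{lem:BM}
If $T$ is a normal spanning arborescence of $D$ and $v,w$ are incomparable in $T$, then $\dc{v}_T\cap\dc{w}_T$ meets all $v$--$w$ paths or all $w$--$v$ paths of~$D$.
\end{lemma}

A model is \emph{point-finite} if every vertex lies in only finitely many branch sets. Given any model of $H$ in $D$ and a cycle $C$ of $H$, choose a $c_g$--$c_h$ path in $D[B_g\cup B_h]$ for each edge $gh$ of $C$. We call the vertex set of the union of these paths a \emph{lift} of~$C$. A lift is strongly connected, contains $c_h$ for all $h\in C$, and is included in $\bigcup_{h\in C}B_h$.

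Following~\cite{BR}, a \emph{necklace} is a union $\bigcup_{i\in\N}W_i$ of finite strongly connected sets such that $W_i$ meets $W_j$ if and only if $|i-j|\le1$. Its \emph{tails} are the strongly connected sets $\bigcup_{i\ge k}W_i$. Every finite set is avoided by some tail. A vertex set is \emph{dispersed} if it has finite intersection with every necklace, and \emph{$\sigma$-dispersed} if it is a countable union of dispersed sets. (This is weaker than the notion of dispersedness in~\cite{BM}.)

An increasing sequence of sets is a \emph{continuous chain} if each term with limit index is the union of the earlier terms. Let $\kappa$ be regular and uncountable. A \emph{filtration} of a set of size $\kappa$ is a continuous chain of length $\kappa$ of smaller subsets that covers it. A \emph{club} is a closed unbounded subset of $\kappa$, and a set is \emph{stationary} if it meets every club. We use two standard facts: any two filtrations of a set agree on a club, and a union of fewer than $\kappa$ non-stationary sets is non-stationary.

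\begin{lemma}\label{lem:obstruction}
No obstruction has countable colouring number.
\end{lemma}

\begin{proof}
Let $(h_\xi)_{\xi<\kappa}$ enumerate the vertices of a $\kappa$-obstruction. On a club of ordinals $\delta$ we have $\{\,h_\xi\mid\xi<\delta\,\}=\delta$. One of these $\delta$ is the centre of a flower whose other vertices lie below $\delta$, and all of those precede $\delta$ in the enumeration.
\end{proof}

\section{Normal digraphs}\label{sec:normal}

\noindent In this section we relate normal arborescences to normal trees and prove the easier direction of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:least}
Let $D\subseteq D'$ and let $T$ be a normal spanning arborescence of $D'$. Then every strongly connected set $W$ of $D$ has a $\le_T$-least element.
\end{lemma}

\begin{proof}
Let $v\in W$ be $\le_T$-minimal. If some $w\in W$ were incomparable with $v$, then by Lemma~\ref{lem:BM} the set $W$ would meet $\dc{v}_T\cap\dc{w}_T$, contrary to the choice of $v$.
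\end{proof}

A \emph{ranking} of $D$ is a map $f\colon V(D)\to\N$ that attains its minimum on each strongly connected set at a unique vertex. The implication from (i) to (iii) below is due to Reich~\cite{Reich}.

\begin{proposition}\label{prop:normal}
For every digraph $D$ the following assertions are equivalent:
\begin{enumerate}
\item $D$ is normal;
\item $D$ has a ranking;
\item every strong component of $D$ has a normal spanning tree.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\to$(ii). For $T$ as in Lemma~\ref{lem:least}, height in $T$ is a ranking.

(ii)$\to$(iii). Given a strong component $K$, take its vertex $r$ of least rank as the root and put $K_r:=K$. Recursively, let the children of $t$ be the vertices of least rank in the strong components of $D[K_t]-t$, and write $K_s$ for the component containing the child $s$. Ranks increase strictly along this tree, and $t$ has least rank in $K_t$. Hence every vertex of $K$ is chosen after finitely many steps. So the up-closure of $t$ is $K_t$, and the tree is normal.

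(iii)$\to$(i). Join a new root to the roots of the given trees, and direct all edges upwards. This gives an arborescence $T$, and we claim that $T$ is normal in $D\cup T$. Suppose that its normal assistant contains a cycle $C$, and let $t$ be the greatest common lower bound of $V(C)$ in $T$. No edge of the assistant runs from $\uc{t}_T$ to $t$, so $t\notin C$. Thus $C$ meets $\uc{s}_T$ for at least two children $s$ of $t$. These up-closures are distinct strong components of $D-\dc{t}_T$. But whenever $C$ passes from one of them to another, so does an edge of $D$. Hence the union of those met by $C$ is strongly connected in $D$, a contradiction.
\end{proof}

The next lemma is part of the directed Jung theorem of Bowler and Reich \cite[Theorem~1.1]{BR}. We include a short proof.

\begin{lemma}\label{lem:jung}
If $V(D)$ is $\sigma$-dispersed, then $D$ is normal.
\end{lemma}

\begin{proof}
Partition $V(D)$ into dispersed sets $U_n$, and call $n$ the \emph{index} of the vertices in $U_n$. We define digraphs $D=D_0\supseteq D_1\supseteq\cdots$. In each strong component $K$ of $D_i$ choose a vertex $u_K$ of least index. If $i=0$, put $Y_K:=\{u_K\}$. Otherwise $K$ lies in a strong component $K^-$ of $D_{i-1}$; choose a finite strongly connected set $W_K\subseteq K^-$ containing $u_{K^-}$ and $u_K$, and put $Y_K:=W_K\cap K$. Let $D_{i+1}$ arise from $D_i$ by deleting all the sets $Y_K$.

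Suppose that a vertex $v$ is never deleted, and let $K_i$ be its strong component in $D_i$. For $i\ge1$ the set $W_{K_i}$ lies in $K_{i-1}\setminus K_{i+1}$ and shares $u_{K_i}$ with $W_{K_{i+1}}$. So these sets form a necklace. It contains the distinct vertices $u_{K_i}$, whose indices are at most that of $v$. This contradicts the dispersedness of the $U_n$.

Hence the sets $Y_K$ partition $V(D)$. Number each $Y_K$ injectively, using natural numbers greater than those on $Y_{K^-}$ when $K^-$ is defined. Given a strongly connected set $W$, let $i$ be maximal with $W\subseteq V(D_i)$, and let $K\supseteq W$ be the corresponding strong component of $D_i$. Then $W$ meets $Y_K$, and all numbers on $K\setminus Y_K$ exceed those on $Y_K$. So the numbering is a ranking.
\end{proof}

\begin{lemma}\label{lem:forward}
If $H$ has a point-finite model in a normal digraph $D$, then $H$ has countable colouring number.
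\end{lemma}

\begin{proof}
We may assume that $\kappa:=|V(H)|$ is uncountable. Let $T$ be as in Lemma~\ref{lem:least}. For each $h\in V(H)$ the set
\[
X_h:=\{\,g\in V(H)\setminus\{h\}\mid B_g\cap\dc{c_h}_T\ne\emptyset\,\}
\]
is finite. We observe:
\begin{equation}\label{eq:star}
\text{every cycle $C$ of $H$ has a vertex $g$ with $g\in X_h$ for all $h\in C-g$.}
\end{equation}
Indeed, choose $g\in C$ so that $B_g$ contains the $\le_T$-least element of a lift of $C$.

Write $V(H)=\{\,h_\xi\mid\xi<\kappa\,\}$. Let $A_\alpha$ be the smallest set that contains $h_\xi$ for all $\xi<\alpha$ and includes $X_h$ whenever it contains $h$. The $A_\alpha$ form a continuous chain with countable differences $A_{\alpha+1}\setminus A_\alpha$. List these differences one after another, each in order type at most $\omega$. This gives a well-order of type $\kappa$.

Suppose that $h\in A_{\alpha+1}\setminus A_\alpha$ is the centre of a flower whose other vertices precede~$h$. Some cycle $C$ of the flower avoids $X_h$ and the finitely many predecessors of $h$ outside $A_\alpha$. Since $C$ avoids $X_h$, the vertex $g$ in \eqref{eq:star} must be $h$. But then $h\in X_{h'}\subseteq A_\alpha$ for any other vertex $h'$ of $C$, a contradiction.
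\end{proof}

\section{Broad minors do not suffice}\label{sec:counter}

\noindent In this section we prove Theorem~\ref{thm:counter} in the following stronger form.

\begin{mainresult}\label{thm:counter}
There is a strongly connected digraph $D$ of order $\aleph_1$ without a normal spanning tree such that, in every broad minor of $D$, only countably many vertices are centres of flowers. In particular, every broad minor of $D$ has countable colouring number.
\end{mainresult}

We use a coherent system of finite sets of countable ordinals. Such systems are well known; for instance, they arise from Todorcevic's function $\rho$~\cite{Todorcevic}.

\begin{lemma}\label{lem:coherent}
There are finite sets $F_m(\alpha)$, for $\alpha<\omega_1$ and $m\in\N$, such that
\begin{enumerate}[label={\normalfont (F\arabic*)}]
\item $\{0,\alpha\}\subseteq F_0(\alpha)\subseteq F_1(\alpha)\subseteq\cdots$ and $\bigcup_m F_m(\alpha)=\alpha+1$;
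\item if $\beta\in F_m(\alpha)$, then $F_m(\beta)=F_m(\alpha)\cap(\beta+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_m(0):=\{0\}$ and $F_m(\alpha+1):=F_m(\alpha)\cup\{\alpha+1\}$. For a limit $\alpha$, choose ordinals $\alpha_0<\alpha_1<\cdots$ with supremum $\alpha$ and integers $0=m_0<m_1<\cdots$ with $\alpha_n\in F_{m_{n+1}}(\alpha_{n+1})$. Put
\[
F_m(\alpha):=F_m(\alpha_n)\cup\{\alpha\}\qquad\text{for }m_n\le m<m_{n+1}.
\]
Then (F2) is inherited. For $m\ge m_{n+1}$ we have $F_m(\alpha_n)\subseteq F_m(\alpha_{n+1})$. Hence the sets $F_m(\alpha)$ increase with $m$ and include $F_m(\alpha_n)$ once $m\ge m_n$. This gives (F1).
\end{proof}

For $\alpha>0$ let $\pi_m(\alpha):=\max(F_m(\alpha)\setminus\{\alpha\})$. For the rest of this section, let $D$ be the digraph on $\omega_1\times\N$ with the following edges, for all $m\in\N$:
\begin{enumerate}[label={\normalfont (E\arabic*)}]
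\item from $(\alpha,m+1)$ to $(\alpha,m)$, for every $\alpha$;
\item from $(\pi_m(\alpha),m)$ to $(\alpha,m)$, for every $\alpha>0$;
\item from $(\alpha,0)$ to $(0,m)$, for every $\alpha>0$.
\end{enumerate}
We call $L_\alpha:=\{\alpha\}\times\N$ a \emph{level}. By (F2), the set $F_m(\alpha)\times\{m\}$ spans a path from $(0,m)$ to $(\alpha,m)$. For $\alpha>0$, continuing this path down $L_\alpha$ to $(\alpha,0)$ and then to $(0,m)$ gives a cycle $C_m(\alpha)$. These cycles show that $D$ is strongly connected. Note also that $D-L_0$ is acyclic and that every vertex outside $L_0$ has in-degree two.

The key property of $D$ is that each level almost separates $L_0$ from any given later vertex:

\begin{lemma}\label{lem:cross}
Let $\beta<\xi<\omega_1$ and $c\in L_\xi$. Then there is a set $Z\subseteq(\beta+1)\times\N$ that meets every $L_0$--$c$ path and for which $Z\setminus L_\beta$ is finite.
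\end{lemma}

\begin{proof}
Let $\gamma_k:=\max\bigl(F_k(\xi)\cap(\beta+1)\bigr)$ and $Z:=\{\,(\gamma_k,k)\mid k\in\N\,\}$. By (F1) we have $\gamma_k=\beta$ for all large $k$.

Let $P$ be an $L_0$--$c$ path. It has no edge of type (E3). We claim that $\eta\in F_k(\xi)$ for every vertex $(\eta,k)$ of $P$. This holds for $c$, and it passes from the head of an edge to its tail, by (F1) for type (E1) and by (F2) for type (E2).

Now $P$ has an edge from some $(\pi_k(\eta),k)$ to $(\eta,k)$ with $\pi_k(\eta)\le\beta<\eta$. By the claim and (F2), we have $\pi_k(\eta)=\max(F_k(\xi)\cap\eta)=\gamma_k$. So $P$ meets $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that $D$ has a normal spanning tree. Then $D$ is normal; let $T$ be as in Lemma~\ref{lem:least}. Since down-closures in $T$ are finite, there is a countable ordinal $\delta>0$ such that $\delta\times\N$ includes $\dc{u}_T\cap V(D)$ for all $u\in L_0$. The $\le_T$-least vertex $w_m$ of $C_m(\delta)$ satisfies $w_m\le_T(0,m)$. So it lies in $\delta\times\N$, and hence in $\delta\times\{m\}$. Thus the $w_m$ are distinct. But they all lie in the finite set $\dc{(\delta,0)}_T$, a contradiction.

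Now consider a model of a digraph $H$ in $D$ with disjoint branch sets. If some branch set contains all but finitely many vertices of some level, fix such a branch set $B^*$ and such a level $L_\beta$. Otherwise put $\beta:=0$. Only countably many branch sets meet $(\beta+1)\times\N$. Let $B_h$ be any other branch set, and suppose for a contradiction that $h$ is the centre of a flower.

A lift of a cycle of this flower is strongly connected and has at least two vertices. So it meets $L_0$ and contains an $L_0$--$c_h$ path. We obtain $L_0$--$c_h$ paths $P_0,P_1,\dots$ such that
\begin{equation}\label{eq:once}
\parbox{0.8\textwidth}{each branch set other than $B_h$, and each vertex outside $B_h$, is met by at most one of the $P_n$.}
\end{equation}
Let $I$ be the set of vertices that can reach $c_h$ in $D[B_h]$. All its vertices have in-degree two in $D$.

Suppose that $I$ is finite. Then only finitely many vertices outside $I$ send an edge to $I$. None of them lies in $B_h$, and every $P_n$ contains one of them. This contradicts~\eqref{eq:once}.

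So $I$ is infinite. By K\H{o}nig's infinity lemma there are distinct vertices $x_0,x_1,\dots$ in $I$ with an edge from $x_{i+1}$ to $x_i$ for every $i$. Their first coordinates are non-increasing and hence eventually constant. Thus $B_h$ contains all but finitely many vertices of some level. In particular $B^*$ is defined, and $B^*\ne B_h$ because $B_h$ avoids $L_\beta$. Apply Lemma~\ref{lem:cross} to $\beta$ and $c_h$. The resulting set $Z$ meets every $P_n$, avoids $B_h$, and has only finitely many vertices outside $B^*$. Again this contradicts \eqref{eq:once}.

Hence only countably many vertices of $H$ are centres of flowers. Any well-order of type $|V(H)|$ that gives each of them only finitely many predecessors is good.
\end{proof}

\section{Half-integral minors suffice}\label{sec:main}

\noindent In this section we prove our main theorem, together with the refinement announced in the introduction.

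\begin{mainresult}\label{thm:main}
For every digraph $D$ the following assertions are equivalent:
\begin{enumerate}
\item $D$ is normal;
\item every half-integral minor of $D$ has countable colouring number;
\item no half-integral minor of $D$ is an obstruction;
\item $D$ has no $\aleph_1$-obstruction as a half-integral minor with countable branch sets, and no $\kappa$-obstruction with $\kappa>\aleph_1$ as a broad minor with countable branch sets.
\end{enumerate}
\end{mainresult}

Like Pitz~\cite{Pitz} and Bowler and Reich~\cite{BR}, we use a cardinal induction along chains of sets of finite adhesion. The main new step is Lemma~\ref{lem:dichotomy}, which extracts an obstruction whenever such a chain is missing.

A set $A\subseteq V(D)$ has \emph{finite adhesion} if for every vertex $v\notin A$ there is a finite set $X_v\subseteq A$ such that every strongly connected set that contains $v$ and meets $A$ also meets $X_v$. If $v\notin A$ has no such set $X_v$, we say that $v$ is \emph{tied to} $A$. Equivalently, as noted in~\cite{BR}, there are finite strongly connected sets $W_0,W_1,\dots$ containing $v$ whose intersections with $A$ are non-empty and pairwise disjoint.

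\begin{lemma}\label{lem:unions}
Let $\lambda$ be a limit ordinal, let $(A_\alpha)_{\alpha<\lambda}$ be an increasing sequence of sets of finite adhesion, and let $A$ be its union.
\begin{enumerate}
\item If $\lambda=\omega_1$, then $A$ has finite adhesion.
\item If the sequence is continuous and every $A_\alpha$ is $\sigma$-dispersed, then $A$ is $\sigma$-dispersed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $W_0,W_1,\dots$ witness that $v$ is tied to $A$. The countable set $A\cap\bigcup_nW_n$ lies in some $A_\alpha$. Then $v$ is tied to $A_\alpha$, a contradiction.

(ii) We may assume that $A_0=\emptyset$. Choose maps $f_\alpha\colon A_{\alpha+1}\to\N$ with dispersed fibres. For $v\in A_{\alpha+1}\setminus A_\alpha$ put $\alpha(v):=\alpha$, and let $X_v\subseteq A_\alpha$ be given by the finite adhesion of $A_\alpha$. By recursion on $\alpha(v)$, choose $g(v)\in\N$ greater than $f_{\alpha(v)}(v)$ and greater than $g(x)$ for all $x\in X_v$.

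We show by induction on $n$ that $g^{-1}(n)$ is dispersed. By the induction hypothesis, any given necklace has a tail $N$ with no vertex of $g$-value less than $n$. If $v\in N$ and $g(v)=n$, then $N$ avoids $X_v$, and therefore $N$ avoids $A_{\alpha(v)}$. So all such $v$ have the same value $\alpha=\alpha(v)$. They lie in the first $n$ fibres of $f_\alpha$, and hence there are only finitely many of them.
\end{proof}

Call $A\subseteq V(D)$ \emph{closed} if, for all $a,b\in A$ and all finite $X\subseteq A$, there is an $a$--$b$ path in $D[A]-X$ whenever there is one in $D-X$. The union of a chain of closed sets is closed. By adding the required paths in $\omega$ steps, we can extend any set $A$ to a closed set of size at most $|A|+\aleph_0$.

\begin{lemma}\label{lem:petals}
Let $v$ be tied to a closed set $A$. Then there are a countable set $B\subseteq V(D)\setminus A$ containing $v$ and disjoint paths $R_0,R_1,\dots$ in $D[A]$ with the following property. If $R_n$ starts in $b_n$ and ends in $a_n$, then $D[B\cup\{a_n\}]$ contains an $a_n$--$v$ path and $D[B\cup\{b_n\}]$ contains a $v$--$b_n$ path.
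\end{lemma}

\begin{proof}
Suppose that $R_0,\dots,R_{n-1}$ have been chosen, and let $X$ be the set of their vertices. Some strongly connected set $W$ contains $v$, meets $A$ and avoids $X$. In $D[W]$ choose an $A$--$v$ path $P_n$ and a $v$--$A$ path $Q_n$, and let $a_n$ and $b_n$ be their respective vertices in $A$. There is a $b_n$--$a_n$ path in $D[W]$, possibly trivial. Since $A$ is closed, there is also such a path $R_n$ in $D[A]-X$. Finally, let $B:=\bigcup_nV(P_n\cup Q_n)\setminus A$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Suppose that $D$ satisfies assertion {\normalfont (iv)} of Theorem~\ref{thm:main}. Let $\kappa$ be regular and uncountable, and let $U\subseteq V(D)$ have size at most $\kappa$. Then $U$ is covered by a continuous chain of length $\kappa$ of sets that have finite adhesion and size less than $\kappa$.
\end{lemma}

\begin{proof}
Enumerate $U$ in order type at most $\kappa$. We construct a continuous chain $(V_\alpha)_{\alpha<\kappa}$ of closed sets of size less than $\kappa$, starting with $V_0=\emptyset$ and taking unions at limits. If $V_\alpha$ has finite adhesion, put $B_\alpha:=\emptyset$. Otherwise choose a vertex $v_\alpha$ tied to $V_\alpha$, and let $B_\alpha$ and $R^\alpha_n,a^\alpha_n,b^\alpha_n$ be given by Lemma~\ref{lem:petals}. Let $V_{\alpha+1}$ be a closed set of size less than $\kappa$ that includes $V_\alpha\cup B_\alpha$ and contains the $\alpha$th element of $U$, if there is one. Since $B_\alpha\subseteq V_{\alpha+1}\setminus V_\alpha$, the sets $B_\alpha$ are disjoint.

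Let $S$ be the set of all $\alpha$ for which $V_\alpha$ does not have finite adhesion. If $S$ avoids a club, then the $V_\alpha$ with $\alpha$ in that club form the desired chain. So suppose that $S$ is stationary.

For a stationary set $S'\subseteq S$, let $H(S')$ be the union, over all $\alpha\in S'$ and $n\in\N$, of the cycles formed by $R^\alpha_n$ and the edges $a^\alpha_nv_\alpha$ and $v_\alpha b^\alpha_n$. (These two edges need not be edges of $D$.) Its vertex set $Z$ has size $\kappa$ and is filtered by the sets $Z\cap V_\alpha$. List the differences $Z\cap(V_{\alpha+1}\setminus V_\alpha)$ one after another, beginning with $v_\alpha$ whenever $\alpha\in S'$. This enumerates $Z$ in order type $\kappa$. For all $\alpha$ in some club, $Z\cap V_\alpha$ consists of the first $\alpha$ vertices. If such an $\alpha$ lies in $S'$, then $v_\alpha$ has position $\alpha$ and is the centre of a flower whose other vertices come earlier. So $H(S')$ is isomorphic to a $\kappa$-obstruction.

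We obtain a model of $H(S')$ in $D$ with countable branch sets as follows. Put $c_z:=z$ for all $z\in Z$. Give $v_\alpha$ the branch set $B_\alpha$ for $\alpha\in S'$, and give every other vertex $z$ the branch set $\{z\}$. No vertex lies in more than two branch sets. If $\kappa=\aleph_1$, then taking $S'=S$ contradicts (iv).

Now let $\kappa>\aleph_1$. For $\alpha\in S$, the paths $R^\alpha_n$ together meet only countably many sets $B_\beta$, and all of these have $\beta<\alpha$. So we can recursively colour $S$ with $\aleph_1$ colours in such a way that the colour of $\alpha$ differs from the colours of all these $\beta$. Since $\kappa>\aleph_1$, some colour class $S'$ is stationary. For $\alpha,\beta\in S'$, no path $R_n^\alpha$ meets $B_\beta$. Hence our model of $H(S')$ has disjoint branch sets, which again contradicts (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
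Lemma~\ref{lem:forward} gives (i)$\to$(ii), Lemma~\ref{lem:obstruction} gives (ii)$\to$(iii), and (iii)$\to$(iv) is trivial.

Assume (iv). Applying Lemma~\ref{lem:dichotomy} with $\kappa=|U|^+$, we see that
\begin{equation}\label{eq:hull}
\parbox{0.8\textwidth}{every infinite set $U\subseteq V(D)$ is included in a set of the same size that has finite adhesion.}
\end{equation}
We show by induction on $\kappa=|U|$ that every set $U\subseteq V(D)$ is $\sigma$-dispersed in $D$. Then (i) follows from Lemma~\ref{lem:jung}. Countable sets are $\sigma$-dispersed, so let $\kappa$ be uncountable. By Lemma~\ref{lem:unions}(ii) and the induction hypothesis, it suffices to cover $U$ by a continuous chain of sets of finite adhesion and of size less than $\kappa$. For regular $\kappa$, Lemma~\ref{lem:dichotomy} provides such a chain.

For singular $\kappa$ we use the compactness argument of~\cite{BCKR}, as adapted in~\cite{Pitz}. Let $\mu$ be the cofinality of $\kappa$, and let $(\kappa_i)_{i<\mu}$ be a continuous, strictly increasing sequence of cardinals with supremum $\kappa$ and $\kappa_0>\mu$. Write $U=\{\,u_\xi\mid\xi<\kappa\,\}$. By recursion on $j<\omega_1$, choose for every $i<\mu$ a set $A_{i,j}=\{\,x_{i,j}^\xi\mid\xi<\kappa_i\,\}$ of finite adhesion that includes
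\[
\{\,u_\xi\mid\xi<\kappa_i\,\}\cup
\{\,x^\xi_{i',j'}\mid i'<\mu,\ j'<j,\ \xi<\min(\kappa_i,\kappa_{i'})\,\}.
\]
The displayed set has size $\kappa_i$, so this is possible by \eqref{eq:hull}. Note that $A_{i',j'}\subseteq A_{i,j}$ whenever $i'\le i$ and $j'<j$.

The sets $A_i:=\bigcup_{j<\omega_1}A_{i,j}$ have size $\kappa_i$, increase with $i$ and cover $U$. They have finite adhesion by Lemma~\ref{lem:unions}(i). To verify continuity, let $i$ be a limit and consider $x^\xi_{i,j}\in A_i$. Then $\xi<\kappa_{i'}$ for some $i'<i$, and so $x^\xi_{i,j}\in A_{i',j+1}\subseteq A_{i'}$.
\end{proof}

Let us see how this proof yields Pitz's theorem. If $D$ comes from an undirected graph, then in Lemma~\ref{lem:petals} we can take $Q_n$ to be the reverse of $P_n$. Then $B$ is connected and $R_n$ is the single vertex $a_n$. In Lemma~\ref{lem:dichotomy}, recursively colour $\alpha\in S$ red if infinitely many $a^\alpha_n$ lie in no $B_\beta$ with $\beta$ red, and blue otherwise. In either case infinitely many $a^\alpha_n$ avoid all the $B_\beta$ with $\beta$ coloured like $\alpha$. So a stationary colour class gives an ordinary minor of uncountable colouring number, even for $\kappa=\aleph_1$. If there is no such minor, then the vertex set is $\sigma$-dispersed and Jung's theorem applies. In the digraph of Section~\ref{sec:counter} such a selection is impossible, because every level below $\delta$ meets almost all the cycles $C_m(\delta)$.

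\begin{cor}\label{cor:closed}
\leavevmode
\begin{enumerate}
\item Every digraph with a point-finite model in a normal digraph is normal. In particular, the class of normal digraphs is closed under half-integral minors.
\item A digraph of singular order is normal if all its subdigraphs of smaller order are normal.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $H$ have a point-finite model $(B_h,c_h)_h$ in a normal digraph $D$, and let $(B'_g,c'_g)_g$ be a half-integral model of a digraph $H'$ in $H$. The sets $\bigcup_{h\in B'_g}B_h$ and the vertices $c_{c'_g}$ form a point-finite model of $H'$ in $D$. By Lemma~\ref{lem:forward}, the digraph $H'$ has countable colouring number. So $H$ is normal by Theorem~\ref{thm:main}.

(ii) A model of a $\kappa$-obstruction with countable branch sets lies in a subdigraph of order $\kappa$, and $\kappa$ is regular.
\end{proof}

We close this section by showing that the order type matters in Theorem~\ref{thm:main}(ii).

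\begin{proposition}\label{prop:CH}
Under the continuum hypothesis there is a digraph that is not normal, although each of its half-integral minors has a good well-order.
\end{proposition}

\begin{proof}
A \emph{system} is a sequence $(I_n,O_n)_{n\in\N}$ of pairs of subsets of $\N$ such that no number lies in three of the $I_n$ or in three of the $O_n$. A pair $(P,Q)$ of infinite subsets of $\N$ \emph{evades} the system if there are only finitely many $n$ for which $I_n$ meets $P$ and $O_n$ meets $Q$.

We claim that countably many systems $(I^j_n,O^j_n)_n$, for $j\in\N$, can be evaded simultaneously. Fix a non-principal ultrafilter on $\N$, and call $(j,n)$ \emph{small} if neither $I_n^j$ nor $O_n^j$ belongs to it. For each $j$, all but at most four pairs $(j,n)$ are small. Choose numbers $p_0<q_0<p_1<q_1<\cdots$ such that, for all small $(j,n)$ with $j\le i$,
\begin{itemize}
\item $p_i\notin I^j_n$ if $O^j_n$ meets $\{q_0,\dots,q_{i-1}\}$, and
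\item $q_i\notin O^j_n$ if $I^j_n$ meets $\{p_0,\dots,p_i\}$.
\end{itemize}
This is possible, since each choice has to avoid only finitely many sets, none of them in the ultrafilter. If $(j,n)$ is small, $p_i\in I^j_n$ and $q_{i'}\in O^j_n$, then $i,i'<j$. For fixed $j$ this leaves only finitely many $n$. So the $p_i$ and the $q_i$ form the required pair.

Enumerate all systems as $(\mathcal S_\xi)_{\xi<\omega_1}$, and let $(P_\alpha,Q_\alpha)$ evade every $\mathcal S_\xi$ with $\xi\le\alpha$. Let $D$ have vertices $s_i,t_i$ for $i\in\N$ and $b_\alpha$ for $\alpha<\omega_1$. Its edges are all $s_it_j$, all $b_\alpha s_i$ with $i\in P_\alpha$, and all $t_jb_\alpha$ with $j\in Q_\alpha$. Each $b_\alpha$ is the centre of a flower whose other vertices lie in the countable set $A:=\{\,s_i,t_i\mid i\in\N\,\}$. So $D$ is isomorphic to an $\aleph_1$-obstruction, and hence is not normal.

Consider a half-integral model of a digraph $H$ in $D$. Only countably many branch sets meet $A$. Recording for each of them the indices of the $s_i$ and of the $t_i$ that it contains, and adding empty sets if necessary, we get a system $\mathcal S_\xi$. Let $Y$ consist of all $h\in V(H)$ such that $B_h$ avoids $A$ and $c_h=b_\alpha$ for some $\alpha\ge\xi$. For such an $h$, the branch set of every out-neighbour contains some $s_i$ with $i\in P_\alpha$, and that of every in-neighbour contains some $t_j$ with $j\in Q_\alpha$. Hence $Y$ spans no edge of $H$, and each $h\in Y$ lies on only finitely many cycles of length two.

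The set $V(H)\setminus Y$ is countable; list it as $g_0,g_1,\dots$. Put $h\in Y$ into $Y_n$ if $n$ is least such that all vertices forming a cycle of length two with $h$ are among $g_0,\dots,g_{n-1}$. Well-order $V(H)$ so that $Y_0<g_0<Y_1<g_1<\cdots$. Every vertex $v$ has only finitely many predecessors outside $Y$. So a flower with centre $v$ whose other vertices precede $v$ would contain a cycle $C$ with $V(C-v)\subseteq Y$. Then $C$ would consist of $v=g_m$ and one vertex of $Y_n$ for some $n\le m$, contrary to the definition of $Y_n$.
\end{proof}

We do not know whether a digraph must be normal if every digraph with a point-finite model in it has a good well-order of some order type.

\section{Existence of complete subdivisions}\label{sec:hajos}

\noindent A digraph need not be normal even if it contains no subdivision of the complete digraph of order three. Indeed, take any digraph $D$ that is not normal, replace each vertex $v$ by an edge $v^-v^+$, and replace each edge $uv$ by $u^+v^-$. In the new digraph every vertex has in-degree one or out-degree one. Yet it has $D$ as a broad minor, so it is not normal by Corollary~\ref{cor:closed}. Our last theorem therefore needs a different tool.

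\begin{mainresult}\label{thm:hajos}
Let $\kappa$ be an infinite cardinal. Every digraph of dichromatic number greater than $\kappa$ contains a subdivision of the complete digraph of order $\kappa$.
\end{mainresult}

A standard undirected example shows that order $\kappa^+$ cannot be guaranteed. Consider the injective maps from ordinals to $\kappa$, and join two of them in both directions if one extends the other. A proper colouring $c$ with $\kappa$ colours would define an injection $t\colon\kappa^+\to\kappa$ by $t(\alpha):=c(t{\restriction}\alpha)$, so the dichromatic number exceeds $\kappa$. On the other hand, all chains have size at most $\kappa$, and any two incomparable maps are separated by their at most $\kappa$ common initial segments.

Fix a digraph $D$ and an infinite cardinal $\kappa$. For every ordered pair of distinct vertices $a,b$, choose a maximal set $\mathcal P(a,b)$ of internally disjoint $a$--$b$ paths of length at least two. Call $A\subseteq V(D)$ \emph{saturated} if it includes all paths in $\mathcal P(a,b)$ whenever $a,b\in A$ and $|\mathcal P(a,b)|\le\kappa$. Every set $A$ lies in a smallest saturated set, its \emph{saturation}, which has size at most $|A|+\kappa$.

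The following lemma uses a device of Davies~\cite{Davies}; see also~\cite{Soukups}.

\begin{lemma}\label{lem:davies}
Every saturated set $U$ has a well-order in which the set of predecessors of each vertex is the union of finitely many saturated sets and a set of size less than~$\kappa$.
\end{lemma}

\begin{proof}
We apply induction on $\lambda=|U|$. Write $U=\{\,u_\xi\mid\xi<\lambda\,\}$. If $\lambda\le\kappa$, this enumeration will do. Otherwise let $U_\alpha$ be the saturation of $\{\,u_\xi\mid\xi<\alpha\,\}$. These sets form a continuous chain with union $U$, and each has size less than $\lambda$. Let $<_\alpha$ be a well-order of $U_{\alpha+1}$ given by the induction hypothesis. List the differences $U_{\alpha+1}\setminus U_\alpha$ one after another, each ordered by $<_\alpha$. The predecessors of $y\in U_{\alpha+1}\setminus U_\alpha$ are then the elements of the saturated set $U_\alpha$ together with the $<_\alpha$-predecessors of $y$.
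\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hajos}]
Let $D$ have dichromatic number greater than $\kappa$, and let $<$ be a well-order of $V(D)$ as in Lemma~\ref{lem:davies}. For a vertex $y$, let $N(y)$ be the set of all $x<y$ for which $D$ contains both an $x$--$y$ path and a $y$--$x$ path with all inner vertices greater than $y$.

Suppose that $|N(y)|<\kappa$ for all $y$. Then we can colour the vertices recursively with $\kappa$ colours so that no $y$ shares its colour with a vertex of $N(y)$. If $x$ is the least and $y$ the second least vertex of a cycle, then $x\in N(y)$. So no cycle is monochromatic, contrary to our assumption on $D$.

Hence $|N(y)|\ge\kappa$ for some $y$. By the choice of $<$, some saturated set $A$ of predecessors of $y$ includes a set $K\subseteq N(y)$ of size $\kappa$. Let $a,b\in K$ be distinct. The paths from $a$ to $y$ and from $y$ to $b$ combine to a walk whose inner vertices avoid $A$. This walk contains an $a$--$b$ path of length at least two whose inner vertices avoid $A$. If $|\mathcal P(a,b)|\le\kappa$, then this path contradicts the maximality of $\mathcal P(a,b)$, because $A$ is saturated. So there are more than $\kappa$ internally disjoint $a$--$b$ paths.

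We now take $K$ as the set of branch vertices and join its ordered pairs one at a time. At each step at most $\kappa$ vertices lie in $K$ or on earlier paths, so some path for the current pair has none of these as an inner vertex. The chosen paths form the desired subdivision.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHLMT}
P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S. Moura and S.~Thomass\'e, \emph{Subdivisions in digraphs of large out-degree or large dichromatic number}, Electron. J. Combin. \textbf{26} (2019), P3.19.

\bibitem{BCKR}
N.~Bowler, J.~Carmesin, P.~Komj\'ath and C.~Reiher, \emph{The colouring number of infinite graphs}, Combinatorica \textbf{39} (2019), 1225--1235.

\bibitem{BR}
N.~Bowler and F.~Reich, \emph{Connectoids II: existence of normal trees}, arXiv:2405.15249.

\bibitem{BM}
C.~B\"urger and R.~Melcher, \emph{Ends of digraphs III: normal arborescences}, arXiv:2009.03292.

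\bibitem{Davies}
R.~O. Davies, \emph{Covering the plane with denumerably many curves}, J. London Math. Soc. \textbf{38} (1963), 433--438.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2016.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{Halin1967}
R.~Halin, \emph{Unterteilungen vollst\"andiger Graphen in Graphen mit unendlicher chromatischer Zahl}, Abh. Math. Sem. Univ. Hamburg \textbf{31} (1967), 156--165.

\bibitem{Halin2000}
R.~Halin, \emph{Miscellaneous problems on infinite graphs}, J. Graph Theory \textbf{35} (2000), 128--151.

\bibitem{Jung}
H.~A. Jung, \emph{Wurzelb\"aume und unendliche Wege in Graphen}, Math. Nachr. \textbf{41} (1969), 1--22.

\bibitem{KKK}
K.~Kawarabayashi, Y.~Kobayashi and S.~Kreutzer, \emph{An excluded half-integral grid theorem for digraphs and the directed disjoint paths problem}, Proc. 46th ACM Symposium on Theory of Computing, 2014, pp.~70--78.

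\bibitem{Pitz}
M.~Pitz, \emph{Proof of Halin's normal spanning tree conjecture}, Israel J. Math. \textbf{246} (2021), 353--370.

\bibitem{Reich}
F.~Reich, \emph{Normal trees of digraphs}, arXiv:2410.02624.

\bibitem{Soukups}
D.~T. Soukup and L.~Soukup, \emph{Infinite combinatorics plain and simple}, J. Symb. Log. \textbf{83} (2018), 1247--1281.

\bibitem{Todorcevic}
S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}

\end{document}
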